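\documentclass[12pt]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\gs}[1]{^{\langle #1\rangle}}
\newcommand{\defn}[1]{\emph{#1}}
\let\ol\overline
\DeclareMathOperator{\Sym}{Sym}
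\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\astr}{astr}

\title{An exact decomposition theorem for $\GL$-varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bik, Draisma, and Snowden decomposed maps of $\GL$-varieties in characteristic~$p$ into elementary pieces, working up to Frobenius and allowing twisted affine spaces. We determine how far these two provisos are needed. We prove a decomposition theorem that holds up to isomorphism, with regular strata, flat maps, and the optimal bound on inseparability. We then show that twisted affine spaces can be avoided in degrees below $2p$, and that in degree $2p$ they cannot be avoided even up to Frobenius. We also give a singly exponential bound on the degree of a field extension over which a form attains its absolute strength.
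\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\GL=\bigcup_n \GL_n$ act on $\bV=\bigcup_n K^n$, where $K$ is a field of characteristic $p$. A \defn{$\GL$-variety} is a reduced, locally closed, $\GL$-stable subscheme of $\bA(P)=\Spec\Sym(P)$, for a polynomial representation $P$ of finite length. It has \defn{degree $\le d$} if $P$ can be taken of degree $\le d$. The central structural result on these varieties is the decomposition theorem. It was proved for $p=0$ in \cite{BDES}, and in a weaker form for $p>0$ by Bik, Draisma, and Snowden \cite{BDS}. In this paper, we give the theorem a sharp form for $p>0$.

Throughout, $d\ge1$ is an integer and
\begin{center}
$q$ is the largest power of $p$ with $q\le d$ \quad (so $q=1$ if $p>d$; we put $q=1$ if $p=0$).
\end{center}

\subsection{An application}

The \defn{strength} $\str_L(f)$ of a form $f$ over a field $L$ is the least number of products of lower degree forms over $L$ that sum to $f$. For $f$ defined over $K$, the \defn{absolute strength} is $\astr(f)=\str_{\ol K}(f)$. Suppose $[K:K^p]$ is finite or $p=0$. Then \cite[\S 1.1]{BDS} shows that $f$ attains its absolute strength over an extension whose degree does not depend on the number of variables. That argument is a noetherian induction and yields no estimate. We prove the following.

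\begin{theorem}\label{thm:strength}
For each $d\ge2$ there is a constant $c$ with the following property. Let $K$ be any field, and let $f$ be a form of degree $d$ over $K$ with $\astr(f)=s$. Then there is an extension $M/K$ with
\[
[M:K]\le 2^{(2s)^c}\qquad\text{and}\qquad \str_{M^{1/q}}(f)=s.
\]
\end{theorem}

Thus no hypothesis on $K$ is needed when $p>d$. If $[K:K^p]=p^\delta$, then $M^{1/q}$ has degree at most $d^{\delta}2^{(2s)^c}$ over $K$. Exponential growth in $s$ cannot be avoided (Example~\ref{ex:quadric}). We do not know the best value of $c$.

\subsection{Main results}

In characteristic~0, every map of $\GL$-varieties is built from maps that locally have the form $Y_0\times\bA(P\oplus P')\to X_0\times \bA(P)$, with $X_0$ and $Y_0$ finite dimensional. Now let $p>0$. The theorem in \cite[\S 6.4]{BDS} makes two concessions. It replaces $\bA(P)$ by a twisted affine space, which is an iterated torsor for vector groups. It also describes varieties and maps only up to \defn{$F$-equivalence}, that is, up to ring maps that are bijective modulo unspecified powers of Frobenius. As a result it does not detect singularities or flatness, and does not control inseparability.

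We first remove the second concession. Let $\ba(R)$ be the Frobenius kernel of the vector group $\bA(R)$. An \defn{$\bA$-tower} is a finite composition of $\bA(R)$-torsors, with each $R$ irreducible of positive degree. An \defn{$\ba$-tower} is defined in the same way. For affine $X$, write $X_0$ for the spectrum of the degree~0 part of $K[X]$.

\begin{definition}
An affine $\GL$-variety $X$ is \defn{elementary} if $X_0$ is regular and $X\to X_0$ is an $\bA$-tower. A map $Y\to X$ of irreducible elementary varieties is \defn{$q$-elementary} if $Y_0\to X_0$ is faithfully flat and the induced map factors as
\[
Y\xrightarrow{\ \ba\text{-tower}\ }Y'\xrightarrow{\ \bA\text{-tower}\ }Y_0\times_{X_0}X,
\qquad\text{with } K[Y]^q\subset K[Y'].
\]
\end{definition}

For perfect $K$, these are the elementary varieties of \cite{BDS}. For imperfect $K$, ``regular'' has to replace ``smooth'' already in dimension~0. Let $G(n)\cong\GL$ be the subgroup of matrices $\mathrm{diag}(1_n,g)$. A map $Y\to X$ is \defn{locally $q$-elementary} if it restricts to a $q$-elementary map between $G(n)$-stable affine opens whose $\GL$-translates cover $Y$ and $X$. \defn{Locally elementary} varieties are defined likewise.

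\begin{theorem}\label{thm:decomp}
Let $f\colon Y\to X$ be a map of $\GL$-varieties, where $X$ has degree $\le d$. There are finite partitions $X=\bigsqcup X_i$ and $Y=\bigsqcup Y_j$ into irreducible, locally closed, locally elementary $\GL$-subvarieties such that $f$ maps each $Y_j$ onto some $X_i$ by a locally $q$-elementary map.
\end{theorem}

In particular, each stratum is locally an affine space over a regular variety, and the maps between strata are flat. The number $q$ depends only on $p$ and the degree of the target. If $p>d$, the $\ba$-towers are absent, whatever the source may be. We obtain a sharp form of the lifting theorem of \cite[\S 6.6]{BDS}.

\begin{corollary}\label{cor:lift}
For $f$ as above there is an $N$ with the following property. For every extension $L/K$, every $L$-point of $X$ in the image of $f$ lifts to an $M^{1/q}$-point of $Y$, for some $M/L$ of degree $\le N$.
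\end{corollary}

For every $p$ and $d$, both results become false if $q$ is decreased (Example~\ref{ex:frob}).

One would like to remove the other concession too, so that strata are locally vector bundles, as in characteristic~0. Failing that, one might hope for this up to Frobenius. We settle both questions. Call an affine $\GL$-variety $X$ \defn{linear} if $K[X]$ is equivariantly isomorphic to the symmetric algebra of a free $K[X_0]$-module with a polynomial $\GL$-action. Write $\Sh_n$ for restriction to $G(n)$.

\begin{theorem}\label{thm:twist}
Let $p>0$.
\begin{enumerate}[(a)]
\item If $X$ is an irreducible affine $\GL$-variety of degree $<2p$, then $\Sh_n(X)[1/h]$ is linear for some $n$ and some invariant $h\neq0$.
\item There is an irreducible affine $\GL$-variety $X$ of degree $2p$ for which no non-empty $\Sh_n(X)[1/h]$ is joined to a linear variety by a chain of $F$-equivalences.
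\end{enumerate}
\end{theorem}

Note that (a) goes beyond the range of degrees $<p$ in which polynomial representations are semisimple.

\subsection{Earlier work}

The closest work is \cite{BDS}, from which we take the language of torsors and the plan of deducing a decomposition theorem from a shift theorem. Our shift theorem is proved differently, by applying generic freeness to modules of differentials. Generic freeness for equivariant modules is due to Snowden \cite{Snowden} in characteristic~0, and Proposition~\ref{prop:free} adapts his argument. Chiu, Danelon, and Snowden \cite{CDS} use it to study singularities in characteristic~0. Ganapathy \cite{Gan1,Gan3} has shift theorems for modules over particular algebras in characteristic~$p$. The device of polarizing an equation to make it linear in the variables of top degree, used in \S\ref{s:generic} and \S\ref{s:effective}, is Draisma's \cite{Draisma}.

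When $p=0$ or $p>d$, strength is polynomial in absolute strength \cite{BDLZ}, and it is linear over many fields \cite{BL}, including all infinite perfect ones \cite{CY}. Those results bound the strength over $K$. They do not bound the degree of a field over which the strength equals $\astr(f)$.

\subsection{Outline}

Section~\ref{s:bg} contains background. In \S\ref{s:generic}, we study shifts over the generic point, and in \S\ref{s:main} we prove Theorem~\ref{thm:decomp} and Corollary~\ref{cor:lift}. Theorem~\ref{thm:twist} is proved in \S\ref{s:twist}. In \S\ref{s:effective}, we make Corollary~\ref{cor:lift} effective for maps of affine spaces, and in \S\ref{s:strength} we deduce Theorem~\ref{thm:strength}.

\subsection{Notation and terminology}

We assume $p>0$ until \S\ref{s:effective}. Unadorned tensor products are over $K$. Modules over $\GL$-algebras are equivariant and polynomial. An algebra or module is \defn{finitely generated} if a subrepresentation of finite length generates it. A \defn{$\GL$-domain} is a $\GL$-algebra that is an integral domain. A \defn{simple open} is the non-vanishing locus of an invariant function.

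\section{Background}\label{s:bg}

\subsection{Polynomial representations}\label{ss:poly}

As in \cite[\S 2]{BDS}, we treat $\GL$ as an ind-group-scheme, and identify polynomial representations with unions of strict polynomial functors. We write $P\{V\}$ for the value at $V$ and $P_k$ for the part of degree $k$. The space $P\{K^m\}$ is the sum of the weight spaces of $P$ whose weights are supported on the first $m$ indices. Shifts are given by $(\Sh_UP)\{V\}=P\{U\oplus V\}$, and $\Sh_n=\Sh_{K^n}$. If $P$ has degree $\le k$, then so does $\Sh_UP$, and $(\Sh_UP)_k=P_k$. The Frobenius twist $P^{(p)}\subset\Sym^p(P)$ is the span of the $p$th powers. We use the following standard facts; see \cite{FS,Green}.
\begin{enumerate}[(P1)]
\item A representation of degree $\le d$ that vanishes at $K^d$ is zero.
\item The irreducible representations over an extension $L/K$ are exactly the $L\otimes R$ with $R$ irreducible over $K$.
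\item Representations of degree $<p$ are semisimple.
\item The injectives of finite length are the summands of finite sums of tensor products of symmetric powers. In particular, they are closed under tensor products.
\end{enumerate}
We also use Draisma's theorem that $\GL$-stable closed subsets of a $\GL$-variety satisfy the descending chain condition (\cite{Draisma}, \cite[\S 2.4]{BDS}).

\subsection{Torsors}

We only need torsors of the following explicit kind. Let $T\subset S$ be $\GL$-algebras, and let $R$ be a representation of finite length with basis $(r_b)$. Let $y\colon R\to S$ be a linear map, not necessarily equivariant, and put $y_b=y(r_b)$. Consider the $T$-algebra map given by
\begin{equation}\label{eq:coact}
y(r)\mapsto y(r)\otimes1+1\otimes r.
\end{equation}
The extension is an \defn{$\bA(R)$-torsor} if, for some $y$, the monomials in the $y_b$ form a $T$-basis of $S$ and \eqref{eq:coact} defines an equivariant map $S\to S\otimes\Sym(R)$. Call a monomial \defn{restricted} if all its exponents are $<p$. The extension is an \defn{$\ba(R)$-torsor} if, for some $y$, we have $y_b^p\in T$, the restricted monomials form a $T$-basis, and \eqref{eq:coact} defines an equivariant map $S\to S\otimes\Sym(R)/(r_b^p)$. In both cases $S$ is free over $T$, and $T$ is the ring of invariants. We may take $y$ to preserve degrees, since the components of $y(r)$ of the wrong degree are invariant.

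\begin{lemma}\label{lem:perm}
If $f\colon Y\to X$ is $q$-elementary, then so are $\Sh_n(f)$ and the restriction of $f$ over any non-empty simple open of $X$.
\end{lemma}

\begin{proof}
Torsors are stable under base change, which gives the second claim. The shift of a torsor for $R$ is a torsor of the same type for $\Sh_nR$.

Let $T\subset S$ be a torsor for an arbitrary $R$. For a subrepresentation $R'$, the ring $T[y(R')]$ is $\GL$-stable, being the ring of invariants of the subgroup attached to $R/R'$. So $T\subset S$ factors into torsors for $R'$ and $R/R'$. Since $T[y(R_0)]=S_0\otimes_{T_0}T$, the extension $S_0\otimes_{T_0}T\subset S$ is a tower of the same type. Moreover $S_0$ is free over $T_0$, and is a polynomial ring over it in the $\bA$ case.

By base change, if $T^0\subset\dots\subset T^m$ is a chain of torsors, then consecutive terms of the chain $T^m_0\otimes_{T^i_0}T^i$ form towers of the corresponding types. Apply this to the shifts of the chains defining $X\to X_0$, $Y\to Y_0$, and $Y\to Y_0\times_{X_0}X$. The new middle ring contains $\Sh_nK[Y']$, and so contains all $q$th powers.
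\end{proof}

Let $S$ be a $\GL$-algebra in which $S_0=L$ is a field, and put $Q(S)=S_+/S_+^2$. Homogeneous lifts of a basis of $Q(S)$ are \defn{minimal generators}. We call $S$ \defn{polynomial} if these are algebraically independent over $L$. This does not depend on the choice, since it says that $\Sym_LQ(S)\to\bigoplus_i S_+^i/S_+^{i+1}$ is an isomorphism. For a $\GL$-subalgebra $T\supset L$, put $Q(S/T)=S_+/(S_+^2+T_+)$.

\begin{lemma}\label{lem:tower}
Suppose that $Q(S/T)$ has finite length over $L$. Let $(y_b)$ range over the homogeneous lifts of bases of $Q(S/T)$.
\begin{enumerate}[(a)]
\item If the $y_b$ are always algebraically independent over $T$, then $T\subset S$ is an $\bA$-tower.
\item If $S^p\subset T$ and the restricted monomials in the $y_b$ are always linearly independent over $T$, then $T\subset S$ is an $\ba$-tower.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a composition series $(Q^i)$ of $Q(S/T)$ with quotients $L\otimes R_i$ of degrees $k_1\le k_2\le\cdots$. Let $E^i\subset S_{k_i}$ be the preimage of $Q^i_{k_i}$, and put $T^0=T$ and $T^i=T^{i-1}[E^i]$. Then $T^{i-1}$ contains $S_{<k_i}$, and $E^i/T^{i-1}_{k_i}=L\otimes R_i$. Choose a linear lift $y\colon R_i\to E^i$. By hypothesis, the monomials (resp.\ restricted monomials) in a basis of $y(R_i)$ form a $T^{i-1}$-basis of $T^i$. On $E^i$, the map \eqref{eq:coact} is $e\mapsto e\otimes1+\ol e$, where $\ol e\in L\otimes R_i$ is the class of $e$. It is therefore equivariant.
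\end{proof}

\section{Generic shifts}\label{s:generic}

Let $A$ be a $\GL$-domain and $M$ an $A$-module. Put
\[
K_n(A)=\Frac(A\{K^n\}),\qquad M\gs n=K_n(A)\otimes_{A\{K^n\}}\Sh_nM.
\]
We call $M\gs n$ a \defn{generic shift}. The $\GL$-domain $A\gs n$ has the field $K_n(A)$ as its degree~0 part, and $(M\gs n)\gs m=M\gs{n+m}$. In this section, we show that large generic shifts of finitely generated domains are polynomial.

\subsection{Generic freeness}

Call a module \defn{free} if it has a basis of weight vectors. This property is preserved by extensions and by generic shifts. If $M$ is free, then $M\{K^m\}$ is a free $A\{K^m\}$-module for every $m$.

\begin{proposition}\label{prop:free}
If $M$ is a finitely generated module over a $\GL$-domain $A$, then $M\gs n$ is free over $A\gs n$ for all $n\gg0$.
\end{proposition}

\begin{proof}
We may assume that $A_0=L$ is a field and $M\neq0$. Let $k$ be the top degree of $M/A_+M$, and let $\ell$ be the length over $L$ of its degree $k$ part. We use lexicographic induction on $(k,\ell)$, for all $A$ at once.

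Choose an irreducible quotient $L\otimes R$ of $(M/A_+M)_k$. Let $M'\subset M$ be generated by $M_{<k}$ and the kernel of $M_k\to L\otimes R$. Then $M'/A_+M'$ has the same composition factors as $M/A_+M$, less one copy of $L\otimes R$, and $M/M'=(A\otimes R)/N$ for some submodule $N$. If $N=0$, we conclude by applying the inductive hypothesis to $M'$.

Otherwise, choose $U=K^n$ and $0\ne w\in N\{U\}$. Consider the projection
\[
(\Sh_UN)_k\to (\Sh_UA)_0\otimes(\Sh_UR)_k=A\{U\}\otimes R.
\]
It is non-zero. Indeed, apply the diagonal $U\to U\oplus U$ to $w$ and take the component of degree $k$ in the second summand; this projects to $w$. By (P2), the map $N\gs n_k\to K_n(A)\otimes R$ is onto. So $(M/M')\gs n$ is generated in degrees $<k$.

Repeating the construction of $M'$ filters it by quotients of modules $A\otimes R'$, with $R'$ irreducible of degree $\le k$. Exactly $\ell-1$ of these $R'$ have degree $k$. Since $(\Sh_nR')_k=R'_k$, the invariant of $M\gs n$ is smaller than $(k,\ell)$, and induction applies.
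\end{proof}

\subsection{Linear disjointness}

\begin{proposition}\label{prop:disjoint}
Let $A\subset B$ be $\GL$-domains with $A$ finitely generated. For all $n\gg0$, the map $K_n(B)\otimes_{K_n(A)}A\gs n\to B\gs n$ is injective in degrees $\le d$.
\end{proposition}

\begin{proof}
By (P1) it suffices to evaluate at $V=K^d$. Let $M\{U\}$ be the part of $A\{U\oplus V\}$ of degree $\le d$ in $V$. This defines an $A$-module $M$. It is finitely generated, by products of at most $d$ generators of $\Sh_VA$. Take $n$ such that $M\gs n$ is free.

Let $m_1,\dots,m_r\in M\{K^n\}$ be linearly independent over $A\{K^n\}$. They lie in degree~0 of $M\gs n$, so they form part of a basis. Hence they remain independent over $A\{K^n\oplus W\}$ inside $A\{K^n\oplus W\oplus V\}$, for every $W$.

Take copies $V_1,\dots,V_r$ of $V$, and let $m_i(V_j)\in A\{K^n\oplus V_j\}$ be the copy of $m_i$. Put $D_l=\det(m_i(V_j))_{i,j\le l}$, with $D_0=1$. Expanding along the last column expresses $D_l$ as a combination of the $m_i(V_l)$ with coefficients in $A\{K^n\oplus V_1\oplus\dots\oplus V_{l-1}\}$, one of which is $D_{l-1}$. By induction, $D_r\ne0$. A relation $\sum b_im_i=0$ with $b_i\in B\{K^n\}$ gives $\sum b_im_i(V_j)=0$ for all $j$. Since $B$ is a domain, all $b_i$ vanish.
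\end{proof}

\subsection{Polynomiality}

\begin{proposition}\label{prop:poly}
If $A$ is a finitely generated $\GL$-domain, then $A\gs n$ is polynomial for all $n\gg0$.
\end{proposition}

\begin{proof}
First let $K$ be perfect. Apply Proposition~\ref{prop:free} to the finitely generated module $\Omega_{A/K}$. For $n\gg0$ and every $m$, the ring $S=A\gs n\{K^m\}$ then has $\Omega_{S/K}$ free. Since $S$ is a localization of a domain of finite type over a perfect field, it is regular. Regularity at $S_+$ says that $\bigoplus_iS_+^i/S_+^{i+1}$ is the symmetric algebra on $S_+/S_+^2$. As $m$ is arbitrary, $A\gs n$ is polynomial.

In general, let $K'$ be the perfect closure of $K$ and put $B=(K'\otimes A)_{\rm red}$. This is a finitely generated $\GL$-domain over $K'$ containing $A$. Say $A$ is generated in degrees $\le d$. The map in Proposition~\ref{prop:disjoint} is surjective, so for $n\gg0$ it is bijective in degrees $\le d$. It therefore sends minimal generators of $A\gs n$ to minimal generators of $B\gs n$, which are algebraically independent.
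\end{proof}

\section{The main structure theorems}\label{s:main}

\subsection{The shift theorem}

We begin over the generic point. The next proposition is the source of the bound $q\le d$.

\begin{proposition}\label{prop:key}
Let $A\subset B$ be finitely generated $\GL$-domains, with $A$ generated in degrees $\le d$. For $n\gg0$ put
\[
L=K_n(B),\qquad \cA=L\otimes_{K_n(A)}A\gs n,\qquad \cB=B\gs n.
\]
Then $\cA\to\cB$ is injective, $\cA\subset\cA[\cB^q]$ is an $\bA$-tower, and $\cA[\cB^q]\subset\cB$ is an $\ba$-tower.
\end{proposition}

\begin{proof}
Write $q=p^e$. For $0\le i\le e+1$, let $C_i=A[B^{p^i}]$, a finitely generated $\GL$-domain. Take $n$ so large that each $C_i\gs n$ is polynomial, that $(\Omega_{C_i/C_{i+1}})\gs n$ is free over $C_i\gs n$ for $i\le e$, and that $\cA\to\cB$ is injective in degrees $\le d$.

\textit{Step 1: the intermediate rings.} The algebra $\cC_i=L\otimes_{K_n(C_i)}C_i\gs n$ is polynomial, hence reduced. Its $p^i$th powers lie in $C_i\gs n$, which injects into $\cB$. So $\cC_i$ injects into $\cB$. It is the subalgebra generated by $\cB^{p^i}$ and the image of $\cA$. In particular, $\cC_0=\cB$ and $\cC_i^p\subset\cC_{i+1}\subset\cC_i$.

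\textit{Step 2: $\cC_{i+1}\subset\cC_i$ is an $\ba$-tower for $i\le e$.} Divide $(\Omega_{C_i/C_{i+1}})\gs n$ by the submodule generated by its degree~0 part, that is, by the differentials of elements of $K_n(C_i)$. Then extend scalars to $L$. The result is $\Omega_{\cC_i/\cC_{i+1}}$, which is therefore a graded free $\cC_i$-module. Its reduction modulo $(\cC_i)_+$ is $Q(\cC_i/\cC_{i+1})$.

Let $(y_b)$ be homogeneous lifts of a basis of the latter space. By the graded Nakayama lemma, the $dy_b$ form a basis of $\Omega_{\cC_i/\cC_{i+1}}$. So there are $\cC_{i+1}$-linear derivations $\partial/\partial y_b$ of $\cC_i$. The restricted monomials in the $y_b$ are then independent over $\cC_{i+1}$, since a relation of least degree could be differentiated to give one of smaller degree. Now apply Lemma~\ref{lem:tower}(b).

\textit{Step 3: $\cA\to\cC_e$ is an $\bA$-tower.} Since $pq>d$, the map $\cA\to\cC_{e+1}$ is bijective in degrees $\le d$. By Step~2, there is a presentation
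\[
\cC_e=\cC_{e+1}[y_b]/(y_b^p-t_b),\qquad t_b\in\cC_{e+1}.
\]
Here $\deg y_b\ge q$, because $\cC_e$ and $\cC_{e+1}$ agree in degrees $<q$. The relations thus have degree $>d$, and $\cC_e$ agrees with the polynomial ring $\cA[y_b]$ in degrees $\le d$. As $Q(\cA)$ lives in degrees $\le d$, the map $Q(\cA)\to Q(\cC_e)$ is injective.

So minimal generators of $\cA$, together with any lifts of a basis of the cokernel, are minimal generators of the polynomial algebra $\cC_e$. Hence $\cA\to\cC_e$ is injective, and Lemma~\ref{lem:tower}(a) applies.
\end{proof}

\begin{theorem}\label{thm:shift}
Let $Y\to X$ be a dominant map of irreducible affine $\GL$-varieties, with $K[X]$ generated in degrees $\le d$. For $n\gg0$, it induces a $q$-elementary map between non-empty simple opens of $\Sh_nY$ and $\Sh_nX$.
\end{theorem}

\begin{proof}
Let $A=K[X]$ and $B=K[Y]$, take $n\gg0$, and put $A'=\Sh_nA$, $B'=\Sh_nB$, and $L=K_n(B)$. Proposition~\ref{prop:poly} and Lemma~\ref{lem:tower}(a) show that $K_n(A)\subset A\gs n$ and $L\subset B\gs n$ are $\bA$-towers. Proposition~\ref{prop:key} gives a third chain of torsors
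\[
\cA=T^0\subset\dots\subset T^m=\cB,\qquad T^i_{k_i}/T^{i-1}_{k_i}=L\otimes R_i .
\]
We explain how to spread out the third chain. The other two are treated in the same way.

Choose $K$-subrepresentations $E_i\subset T^i_{k_i}$ of finite length with image $R_i$. For $0\ne h\in B'_0$, let $S^i\subset T^i$ be generated by $B'_0[1/h]$, $A'$, and $E_1,\dots,E_i$. A given $K$-subrepresentation of $T^i$ of finite length lies in $S^i$ once $h$ is sufficiently divisible. We can therefore arrange that $S^m=B'[1/h]$, that $E_i\cap T^{i-1}\subset S^{i-1}$, and that $E_i^p\subset S^{i-1}$ at each $\ba$-step. We can also arrange that the $q$th powers of the generators of $B'$ lie in $S^j$, where $T^j=\cA[\cB^q]$. Now $S^i$ is generated over $S^{i-1}$ by a linear lift $R_i\to E_i$. The independence of monomials and the equivariance of \eqref{eq:coact} are inherited from $T^i$. So $S^{i-1}\subset S^i$ is a torsor of the same type as $T^{i-1}\subset T^i$.

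Choose $g\in A'_0$ that spreads out the first chain, and a multiple $h\in B'_0$ of $g$ that spreads out the other two. As $A'[1/g]$ is free over $A'_0[1/g]$, the ring $B'_0[1/h]\otimes_{A'_0}A'$ injects into $\cA$, and so equals $S^0$. Replace $h$ by a multiple such that $B'_0[1/h]$ is regular. Finally, replace $g$ by a multiple such that $A'_0[1/g]$ is regular and $B'_0[1/gh]$ is free over it. Then $A'[1/g]\to B'[1/gh]$ is $q$-elementary.
\end{proof}

\begin{remark}
This recovers the shift theorem of \cite[\S 6.2]{BDS}. Given a $q$-elementary map, let $Y''$ be the reduced subscheme of a high Frobenius twist of $Y'$ relative to $X$. Then $Y\to Y''$ is an $F$-equivalence, $Y''\to Y''_0\times_{X_0}X$ is an $\bA$-tower, and $Y''_0\to X_0$ is generically smooth.
\end{remark}

\subsection{The decomposition theorem}

By a \defn{chart} for a map $Y\to X$ we mean a $q$-elementary restriction $V\to U$ to $G(n)$-stable affine opens. Any dominant map of irreducible $\GL$-varieties, with $X$ of degree $\le d$, has a chart. Indeed, choose non-zero functions $g$ and $h$ on the affine closures such that $\ol X[1/g]\subset X$, and such that $\ol Y[1/h]$ lies in $Y$ and maps into $\ol X[1/g]$. Both are $G(n)$-invariant for large $n$, and Theorem~\ref{thm:shift} applies.

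\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
By noetherian induction on $X$, it suffices to find a non-empty, irreducible, locally elementary open $\GL$-subvariety $X^\circ\subset X$, together with a suitable partition of $f^{-1}(X^\circ)$. So we may assume that $X$ is irreducible.

Suppose a component of $Y$ dominates $X$. Remove the other components from it, and choose a chart $V_1\to U_1$ for what is left. Put $Y_1=\GL\cdot V_1$, and repeat with the closed subvariety $Y\setminus Y_1$. By noetherianity, we arrive at
\[
Y=Y_1\sqcup\dots\sqcup Y_m\sqcup Z,
\]
where $Y_j=\GL\cdot V_j$ has a chart $V_j\to U_j$, and $Z$ does not dominate $X$. Let $U_0$ be the target of a chart for the identity of $X$.

Choose $g\ne0$ such that $U=\ol X[1/g]$ lies in every $U_j$ and misses $\ol{f(Z)}$. By Lemma~\ref{lem:perm}, we may use one $n$ for all charts, take $g$ to be $G(n)$-invariant, and restrict the charts over $U$. Put $X^\circ=\GL\cdot U$. It is locally elementary, and its preimage is partitioned by the $Y_j\cap f^{-1}(X^\circ)$.

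It remains to check that the translates of $V_j\cap f^{-1}(U)$ cover $Y_j\cap f^{-1}(X^\circ)$. Let $y$ be a geometric point of the latter. For large $r$, the conditions $\gamma y\in V_j$ and $\gamma f(y)\in U$ define non-empty open subsets of the irreducible variety $\GL_r$. So some $\gamma$ satisfies both.
\end{proof}

\subsection{Lifting points}

\begin{proof}[Proof of Corollary~\ref{cor:lift}]
By the preceding proof, we may assume that there is a chart $V\to U=\ol X[1/g]$ with $X=\GL\cdot U$. Let $x\in X(L)$. For large $r$, the function $\gamma\mapsto(\gamma g)(x)\det\gamma$ on $r\times r$ matrices is a non-zero polynomial of degree at most $\deg g+1$ in each entry. After an extension of bounded degree, $L$ has more than $\deg g+1$ elements. We can then move $x$ into $U$ by an element of $\GL(L)$.

Since $V_0\to U_0$ is a surjection of finite dimensional varieties, the image of $x$ in $U_0$ lifts over an extension $M/L$ of bounded degree. This gives an $M$-point of $V_0\times_{U_0}U$. It lifts through the $\bA$-tower to an $M$-point of the middle term $V'$. That point lifts to a geometric point of $V$, which is defined over $M^{1/q}$ because $K[V]^q\subset K[V']$.
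\end{proof}

\begin{example}\label{ex:frob}
The target of the Frobenius map $\bA(\bV)\to\bA(\bV^{(q)})$ has degree $q\le d$. Let $L=K(t_1,t_2,\ldots)$. If the point $(t_1,t_2,\ldots)$ lifts to $M^{1/q'}$ with $q'<q$, then $M$ contains every $t_i^{1/p}$, so $[M:L]=\infty$. Thus $q$ is optimal in Corollary~\ref{cor:lift}, and hence in Theorem~\ref{thm:decomp}. (The case $q=p$ appears in \cite[\S 6.6]{BDS}.)
\end{example}

\section{Twisted affine spaces}\label{s:twist}

In this section, we prove Theorem~\ref{thm:twist}.

\subsection{Degrees below $2p$}

Let $S$ be a finitely generated polynomial $\GL$-algebra over its degree~0 field, generated in degrees $\le d$. We may take that field as our base field $K$. Write $F^kS$ for the subalgebra generated by $S_{\le k}$. The inclusions $V\subset K^n\oplus V$ give an equivariant map $\iota\colon S\to S\gs n$. Choosing weight vectors as minimal generators, we see that $S\gs n$ is polynomial and that $\iota$ identifies $K_n(S)\otimes Q(S)_d$ with $Q(S\gs n)_d$. We also see that the maps $S\{V\}^{\otimes r}\to S\{V^{\oplus r}\}$ are injective.

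\begin{lemma}\label{lem:lower}
Let $p\le k<d<2p$. For $n\gg0$, there is an equivariant linear map $\Theta\colon S_d\to S\gs n_d$ that agrees with $\iota$ modulo $F^{d-1}(S\gs n)$ and sends $(F^kS)_d$ into $F^{k-1}(S\gs n)$.
\end{lemma}

\begin{proof}
Put $j=d-k$, so that $0<j<p\le k$. Write $U=K^n$, $S'=S\gs n$, and $L=S'_0$. Let $O\{V\}=\Sym(U^*\otimes V)$ be the coordinate ring of $\Hom(V,U)$. For the generic element $\phi$ of $\Hom(V,U)$, the map $(\phi,1)\colon V\to U\oplus V$ induces a map of $\GL$-algebras
\[
\rho\colon S\to O\otimes S'.
\]
Let $\rho_l$ be its component in $O_l\otimes S'$. Then $\rho_0=\iota$ and $\rho_l(S_m)\subset O_l\otimes S'_{m-l}$.

We claim that the $L$-linear extension $L\otimes S_j\to O_j\otimes L$ of $\rho_j$ is injective for $n\gg0$. Let $m_1,\dots,m_r$ be a basis of $S_j\{V\}$, where $V=K^j$. Take $U\supset V_1\oplus\dots\oplus V_r$, with each $V_b$ a copy of $V$, and specialize $\phi$ to the $r$ inclusions. The resulting matrix $(m_a(V_b))$ has non-zero determinant, since $S\{V\}^{\otimes r}$ injects into $L$. The claim follows from (P1).

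By (P3), there is an equivariant $L$-linear map $\sigma\colon O_j\otimes L\to S'_j$ with $\sigma\rho_j=\iota$ on $S_j$. Let $\theta$ be the composition
\[
S_d\xrightarrow{\ \rho_j\ }O_j\otimes S'_k\xrightarrow{\ \sigma\otimes1\ }S'_j\otimes_LS'_k\longrightarrow S'_d,
\]
and put $\Theta=\iota-\theta$. The image of $\theta$ lies in $F^{d-1}S'$.

The space $(F^kS)_d$ is spanned by $(F^{k-1}S)_d$ and $S_jS_k$. Both $\iota$ and $\theta$ send the former into $F^{k-1}S'$, because $\rho(F^{k-1}S)\subset O\otimes F^{k-1}S'$ and $j<k$. For $a\in S_j$ and $b\in S_k$, we have
\[
\rho_j(ab)=\rho_j(a)\iota(b)+\sum_{l=1}^j\rho_{j-l}(a)\rho_l(b).
\]
The $l$th term of the sum lies in $O_j\otimes S'_lS'_{k-l}\subset O_j\otimes F^{k-1}S'$. So $\theta(ab)\equiv\iota(ab)$ modulo $F^{k-1}S'$.
\end{proof}

\begin{proposition}\label{prop:split}
If $d<2p$, then $S\gs n$ is equivariantly isomorphic to the symmetric algebra on $Q(S\gs n)$ for all $n\gg0$.
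\end{proposition}

\begin{proof}
For $d<p$ this follows from (P3). Let $d\ge p$, and use induction on $d$. Apply Lemma~\ref{lem:lower} successively for $k=d-1,\dots,p$, and compose the maps (if $d=p$, take the identity). We obtain a generic shift $S'$ of $S$ and an equivariant map $\Theta\colon S_d\to S'_d$. It agrees with $\iota$ modulo $F^{d-1}S'$, and it sends $(F^{d-1}S)_d$ into $J=(F^{p-1}S')_d$.

We claim that $J$ is injective over $L=S'_0$. Put $Q_i=Q(S')_i$. By (P3), $F^{p-1}S'$ is the symmetric algebra on $Q_1\oplus\dots\oplus Q_{p-1}$. So $J$ is a sum of representations $\bigotimes_{i<p}\Sym^{m_i}(Q_i)$ with $\sum im_i=d$. The factor with $i=1$ is a sum of tensor products of symmetric powers. For $i\ge2$ we have $m_i<p$, since $d<2p$. Hence $\Sym^{m_i}(Q_i)$ is a summand of a tensor power of the injective $Q_i$. The claim follows from (P4).

So the restriction of $\Theta$ to $L\otimes(F^{d-1}S)_d$ extends to a map $\Theta'\colon L\otimes S_d\to J$. The difference $\Theta-\Theta'$ factors through $L\otimes Q(S)_d=Q_d$ and gives an equivariant section of $S'_d\to Q_d$. Thus
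\[
S'\cong F^{d-1}S'\otimes_L\Sym_L(Q_d).
\]
By induction, large generic shifts of the first factor are symmetric algebras. Shifts of symmetric algebras are symmetric algebras, so the same holds for $S'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twist}(a)]
Let $A$ be the coordinate ring of the closure of $X$ in some $\bA(P)$ with $P$ of degree $<2p$. It suffices to treat $\Spec A$, since linearity is preserved by shifts and by passing to simple opens. By Propositions~\ref{prop:poly} and~\ref{prop:split}, for large $n$ we have $A\gs n=\Sym_L(E)$, where $L=K_n(A)$ and $E$ has finite length over $L$. Choose a $K$-subrepresentation $E'$ of finite length spanning $E$, and put $\Lambda=A\{K^n\}[1/h]$. Up to permutations of indices, $\Lambda E'$ has finitely many weight spaces, each finitely generated over $\Lambda$. For sufficiently divisible $h$, they are all free, and $\Lambda[E']=\Sh_n(A)[1/h]$. This ring is then $\Sym_\Lambda(\Lambda E')$.
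\end{proof}

\begin{remark}
If $E\cong L\otimes P'$ for some $P'$ over $K$, then we obtain a product $B\times\bA(P')$, exactly as in characteristic~0. This is so in degrees $<p$, by (P2) and (P3). It is also so in degrees $<2p$ if $K$ is algebraically closed. Indeed, Schur algebras of degree $<2p$ have finite representation type \cite{Erdmann}, so their module varieties have finitely many orbits. Hence $\ol L\otimes_LE$ is defined over $K$, and so is $E$ by the Noether--Deuring theorem.
\end{remark}

\subsection{An example in degree $2p$}

Write $W=V^*$, and let $\mu\colon W^{\otimes p}\to\Sym^pW$ be multiplication. Let $X\{V\}$ consist of the tuples
\[
(x,x',t,t')\in\Sym^pW\times\Sym^pW\times(W^{\otimes p}\otimes\Sym^pW)\times(\Sym^pW\otimes W^{\otimes p})
\]
that satisfy
\begin{equation}\label{eq:example}
x\otimes x'=(\mu\otimes1)(t)+(1\otimes\mu)(t').
\end{equation}
This is an affine space bundle over the space of pairs $(x,x')$. So $X$ is an irreducible affine $\GL$-variety of degree $\le 2p$.

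\begin{proof}[Proof of Theorem~\ref{thm:twist}(b)]
We work with $\ol K$-points. For an affine $\GL$-scheme $Z$ and a point $b$ of $Z_0$, consider the following property.
\begin{itemize}
\item[$(*)$] Let finite groups $H$ and $H'$ act on $V$ and $V'$. Let $z\in Z\{V\}$ and $z'\in Z\{V'\}$ be fixed points lying over $b$. Then some $H\times H'$-fixed point of $Z\{V\oplus V'\}$ restricts to $z$ and to $z'$.
\end{itemize}
Linear varieties satisfy $(*)$: pull $z$ and $z'$ back along the projections, and add them in the fiber over $b$. An $F$-equivalence gives bijections on the $\ol K$-points of each $Z\{V\}$, naturally in $V$, and so preserves $(*)$. It thus suffices to show that $(*)$ fails for $\Sh_nX$ at every point $b=(x_0,x_0',t_0,t_0')$ of $X\{K^n\}$.

Let $V$ and $V'$ have dimension $p$. Let $H$ and $H'$ be cyclic of order $p$, permuting bases $u_1,\dots,u_p$ of $V^*$ and $v_1,\dots,v_p$ of $(V')^*$ cyclically. Put $u=u_1\cdots u_p$ and $v=v_1\cdots v_p$. Choose preimages $\tilde x_0$ and $\tilde x_0'$ of $x_0$ and $x_0'$ under $\mu$. Then
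\[
z=(x_0+u,\ x_0',\ t_0,\ t_0'+u\otimes\tilde x_0'),\qquad
z'=(x_0,\ x_0'+v,\ t_0+\tilde x_0\otimes v,\ t_0')
\]
are fixed points over $b$.

Suppose that a fixed point $(x,x',t,t')$ restricts to $z$ and $z'$. The coefficient of $u\otimes v$ on the left of \eqref{eq:example} is~1. Its coefficient in $(\mu\otimes1)(t)$ is the sum, over all permutations $\pi$, of the coefficients of $u_{\pi(1)}\otimes\dots\otimes u_{\pi(p)}\otimes v$ in $t$. The group $H$ permutes these basis vectors freely and fixes $t$, so the sum is zero. In the same way, using $H'$, the coefficient in $(1\otimes\mu)(t')$ is zero. This contradicts \eqref{eq:example}.
\end{proof}

\section{Effective lifting}\label{s:effective}

We now allow $p=0$. In this section, representations over $K$ have finite length and live in degrees $1,\dots,d$. The \defn{size} of $E$ is $|E|=\dim E\{K^d\}$. By (P1), it bounds the length of $E$ over any extension field. We prove the following.

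\begin{theorem}\label{thm:effective}
For each $d\ge2$ there is a constant $c$, independent of $K$, with the following property. Let $f\colon\bA(Q)\to\bA(P)$ be a map of $\GL$-varieties, where $|P|,|Q|\le s$ and $s\ge2$. Let $W$ be a finite dimensional space, and let $x$ be a $K$-point of $\bA(P)\{W\}$ in the image of $f$.
\begin{enumerate}[(a)]
\item The point $x$ lifts to a $\ol K$-point whose coordinates span a $K^{1/q}$-space of dimension $\le s^c$.
\item The point $x$ lifts to an $M^{1/q}$-point, for some $M/K$ of degree $\le 2^{s^c}$.
\end{enumerate}
\end{theorem}

The plan is to eliminate the unknowns one degree at a time, keeping track only of equations of degree $\le d$. After an extension of degree at most $d$, we may assume that $K$ has more than $d$ elements. Fix $W$ and a basis of it.

\subsection{Equations of a point}

A \defn{point} of $E$ will mean a $K$-linear map $z\colon E\{W\}\to\ol K$. Define
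\[
I(z)\{V\}=\{F\in\ol K\otimes\Sym(E)_{\le d}\{V\} : (\psi F)(z)=0\text{ for all }\psi\in\Hom(V,W)\}.
\]
Here degrees are those of polynomial representations. Since $(\psi F)(z)$ has degree $\le d$ in $\psi$, it makes no difference whether $\psi$ is taken over $K$ or over $\ol K$. So $I(z)$ is a subrepresentation, and it is closed under multiplication by arbitrary elements within degrees $\le d$. We say that $z'$ is a \defn{specialization} of $z$ if $I(z)\{W\}$ vanishes at $z'$.

For a $K$-linear map $u\colon U\to W$, put $E^U=(\Sh_UE)_+$. Let $z^u$ be the point of $E^U$ obtained by composing $z$ with the map induced by $(u,1)\colon U\oplus W\to W$. The representation $E$ is a summand of $E^U$, and $z^u$ restricts to $z$ on it. So a specialization of $z^u$ restricts to a specialization of $z$. Every weight involves at most $d$ indices, which gives
\begin{equation}\label{eq:size}
|E^U|\le\binom{\dim U+d}{d}|E|.
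\end{equation}

\begin{lemma}\label{lem:elim}
Let $z$ be a point of $E=T\oplus Z$, where $Z$ is homogeneous of degree $k$. For a space $U$, write $E^U=T'\oplus Z$ with $T'=T^U\oplus(Z^U)_{<k}$. There is a map $u\colon U\to W$ with $\dim U\le d|Z|$ such that $I(z^u)$ lies in the ideal generated by its elements of the following two kinds:
\begin{enumerate}[(i)]
\item $\zeta-a$, with $\zeta\in\ol K\otimes Z$ and $a\in\ol K\otimes\Sym(T')_k$;
\item elements of $\ol K\otimes\Sym(T'\oplus Z^{(p)})$, where $Z^{(p)}$ is omitted if $p=0$ or $pk>d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N(u)\subset\ol K\otimes Z$ be the subrepresentation of those $\zeta$ that occur in (i). Extending $u$ to a larger space can only enlarge $N(u)$, and this can happen strictly at most $|Z|$ times. So there is a $u$ with $\dim U\le d|Z|$ such that $N(u\oplus u')=N(u)$ for every $u'\colon K^d\to W$.

By (P1), it suffices to consider $F\in I(z^u)\{V\}$ with $V=K^d$. Choose a basis $(\zeta_b)$ of a complement of $N(u)\{V\}$ in $\ol K\otimes Z\{V\}$. Modulo elements of kind (i), we may assume that $F$ is a polynomial in $T'\{V\}$ and the $\zeta_b$.

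We claim that, for any such $F$, all derivatives $\partial F/\partial\zeta_b$ lie in $I(z^u)$. If not, there is a $K$-linear map $u'\colon U'=K^d\to W$ for which the scalars $c_b=(u'\,\partial F/\partial\zeta_b)(z^u)$ are not all zero. Apply the diagonal $V\to U'\oplus V$ to $F$. We have
\[
E^U\{U'\oplus V\}=E^U\{U'\}\oplus E^{U\oplus U'}\{V\}.
\]
Replace the variables in the first summand by their values under $z^u\circ u'$. The result lies in $I(z^{u\oplus u'})\{V\}$. Its component of degree $k$ is $\sum c_b\zeta_b$ plus terms that do not involve $Z\{V\}$. So $\sum c_b\zeta_b$ lies in $N(u\oplus u')=N(u)$, a contradiction.

Now write $F=\sum_\alpha\zeta^\alpha F_\alpha$, where the $F_\alpha$ lie in the algebra in (ii), and the monomials $\zeta^\alpha$ are restricted if $p>0$. For maximal $\alpha$, the claim shows that $\alpha!\,F_\alpha=\partial^\alpha F$ lies in $I(z^u)$, and $\alpha!\neq0$ in $K$. Subtract $\zeta^\alpha F_\alpha$ and repeat.
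\end{proof}

\subsection{One round of elimination}\label{ss:round}

Keep the notation of Lemma~\ref{lem:elim}. Call a quantity \defn{small} if it is at most $s^c$, for some $c$ depending only on $d$. Suppose that $|E|$ is small. Then so is $|E^U|$, by \eqref{eq:size}. We define a representation $\tilde E$ with a point $\tilde z$, and show how any specialization $\tilde z'$ of $\tilde z$ yields a specialization $z'$ of $z^u$ with the same values on $T'$.

\textit{Case 1: $0<pk\le d$.} Put $\tilde E=T'\oplus Z^{(p)}$, and let $\tilde z$ be the point induced by $z^u$. Given $\tilde z'$, define $z'$ on $Z$ by $z'(\zeta)=\tilde z'(\zeta^p)^{1/p}$. The equations of kind (ii) hold at $z'$. So do those of kind (i), because their $p$th powers have degree $\le d$ and are of kind (ii).

\textit{Case 2: $p=0$ or $pk>d$.} Put $\tilde E=T'$, and let $\tilde z$ be the restriction of $z^u$. Given $\tilde z'$, define a linear form $\lambda$ on $N(u)\{W\}$ by $\lambda(\zeta)=a(\tilde z')$ whenever $\zeta-a$ is of kind (i). This is well defined, since two choices of $a$ differ by an element of $I(\tilde z)$. Any linear extension of $\lambda$ to $\ol K\otimes Z\{W\}$ gives a specialization $z'$ of $z^u$.

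We choose the extension as follows. Fix a weight-preserving projection $\pi$ of $\ol K\otimes Z\{K^d\}$ onto $N(u)\{K^d\}$. For each $\zeta$ in a weight basis of $Z\{K^d\}$ over $K$, fix $a_\zeta$ of the same weight such that $\pi(\zeta)-a_\zeta$ is of kind (i). Each weight space of $Z\{W\}$ is a weight space of $Z\{K^d\}$ with the indices renamed. Transport these choices to it, and put $z'(\zeta)=a_\zeta(\tilde z')=\lambda(\pi(\zeta))$.

The polynomials $a_\zeta$ have only a small number of coefficients in all, independently of $W$. Each value $z'(\zeta)$ is a $K$-linear combination of products of one such coefficient with at most $d$ values of $\tilde z'$. So if the values of $\tilde z'$ span a space of small dimension over a field $K'\supset K$, then so do the values of $z'$.

\subsection{Proof of the theorem}

We need a standard consequence of B\'ezout's theorem.

\begin{lemma}\label{lem:bezout}
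Let $d\ge2$. If a set of polynomials of degree $\le d$ in $m$ variables over a field $L$ has a common zero over $\ol L$, then it has one over an extension of degree $\le d^{2m}$.
\end{lemma}

\begin{proof}
After an extension of degree $\le d^m$, the field $L$ has more than $d^m$ elements. If the zero locus is infinite, it contains an irreducible curve of degree $\le d^m$. Some coordinate is non-constant on this curve. It omits at most $d^m$ values, since the curve has at most $d^m$ places at infinity. So we can set this coordinate equal to an element of $L$ and still have a solution. Repeating this, we may assume that the zero locus is finite. Its coordinate ring then has dimension $\le d^m$ by B\'ezout's theorem, and we take a residue field.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:effective}]
(a) Write $q=p^e$, with $e=0$ if $p=0$. Let $y$ be any $\ol K$-point above $x$, and start with the point $(x,y)$ of $P\oplus Q$. We carry out a sequence of rounds. Throughout, the current representation is written as
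\[
P'\oplus Q^0\oplus\dots\oplus Q^e,
\]
where $Q^i$ is an $i$-fold Frobenius twist and the current point is $K$-rational on $P'$. Initially $P'=P$, $Q^0=Q$, and the other summands vanish. These conditions are preserved by the operation $(-)^U$.

For $i=0,\dots,e$, and within this for $k=d,\dots,1$, perform a round with $Z=Q^i_k$, unless this is zero. In Case~1, add $Z^{(p)}$ to $Q^{i+1}$. Before this round $Q^i$ has degree $\le k$, and afterwards it has degree $<k$. So the rounds with index $i$ reduce $Q^i$ to zero. For $i=e$, the degrees in $Q^e$ are multiples of $q$, so Case~1 does not occur. After at most $d(e+1)\le d^2$ rounds, only $P'$ is left. As the number of rounds is bounded in terms of $d$, all sizes stay small.

The final point is $K$-rational and is a specialization of itself. Now undo the rounds in reverse order, using \S\ref{ss:round} and restricting from $E^U$ to $E$ each time. Values that have been assigned are never changed. We claim that the values on $Q^i$ always span a space of small dimension over $K^{1/p^{e-i}}$. While the rounds with index $i$ are undone, only $P'$, $Q^i$, and $Q^{i+1}$ are present. In Case~1, the new values are $p$th roots of values on $Q^{i+1}$. In Case~2, the last paragraph of \S\ref{ss:round} applies with $K'=K^{1/p^{e-i}}$. The claim follows by induction.

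We end with a specialization $(x,y')$ of $(x,y)$, where the values of $y'$ span a space of small dimension over $K^{1/q}$. The elements $f^*(\xi)-\xi$, for $\xi\in P$, lie in $I(x,y)$. Hence $f(y')=x$.

(b) By (a), $y'=\sum_{j=1}^m\omega_jy_j$, where $m$ is small, $\omega_j\in\ol K$, and the $y_j$ are $K^{1/q}$-points. The condition $f(\sum\omega_jy_j)=x$ is a system of equations of degree $\le d$ in the $\omega_j$, with coefficients in $K^{1/q}$. By Lemma~\ref{lem:bezout}, it has a solution over some $M'$ with $[M':K^{1/q}]\le d^{2m}$. Take $M=(M')^q$.
\end{proof}

\section{Application to strength}\label{s:strength}

\begin{proof}[Proof of Theorem~\ref{thm:strength}]
We may assume $s\geq1$. Let $S_a=\bA(\Gamma^a\bV)$, where $\Gamma^a$ is the divided power, so that the points of $S_a\{W\}$ are the forms of degree $a$ on $W$. Since $\astr(f)=s$, there are degrees $0<a_i<d$ such that $f$ lies in the image of
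\[
\prod_{i=1}^s(S_{a_i}\times S_{d-a_i})\to S_d,\qquad (g_i,h_i)_i\mapsto\sum_{i=1}^sg_ih_i.
\]
The representations involved have size at most $2s\binom{2d}{d}$. Theorem~\ref{thm:effective}(b) now gives the result.
\end{proof}

\begin{remark}
Theorem~\ref{thm:effective}(a) lets us choose the $g_i$ in the $\ol K$-span of at most $(2s)^c$ forms over $K^{1/q}$, for a suitable $c=c(d)$. If $[K:K^p]=p^\delta$, they thus lie in the $\ol K$-span of at most $d^\delta(2s)^c$ forms over $K$. Ideal membership descends along field extensions, so $\str_K(f)\le d^\delta(2s)^c$. This is a polynomial bound of the kind envisaged after \cite[Theorem~1.3]{BDS}.
\end{remark}

\begin{example}\label{ex:quadric}
Let $K=K_0(t_1,\dots,t_{2s})$, where $K_0$ has characteristic $\neq2$, and let $f=\sum t_ix_i^2$. Then $\astr(f)=s$. If $\str_M(f)=s$, then $f$ vanishes on an $s$-dimensional subspace over $M$. So $f$ is hyperbolic over $M$, and $M$ splits its Clifford algebra. That algebra is a central localization of a skew polynomial ring, and so is a division algebra of degree $2^s$. Hence $[M:K]\ge2^s$.
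\end{example}

\end{document}
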